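# Logic gates and R-S flip-flop with arbitrarily weak inputs in the driven Murali-Lakshmanan-Chua circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasiperiodically driven Murali-Lakshmanan-Chua circuit is known to transmit square waves and perform logic once the input exceeds a threshold, which has so far been located by computation. We prove that under slow driving the circuit, with its components unchanged, switches like an ideal relay acting on a linearly filtered drive. This gives the threshold in closed form, with an error exponentially small in the drive period, and shows that it can be made as small as one wishes. For every small $\delta$, one sinusoidal drive lets a single circuit act as an R-S flip-flop and as AND/NAND, OR/NOR and many-input threshold gates, at input amplitude $\delta$. No error occurs for any input stream or any noise bounded by $\delta/20$. The bit duration is of order $\ln(1/\delta)$, and no drive can improve this order. We also prove an explicit operating point with $\delta=2\times10^{-6}$, compared with $0.05$ in the original design.

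> A periodic drive can help a weak signal move a bistable circuit from one well to the other. If the drive is too small the circuit ignores the signal, and if it is too large the circuit follows the drive. We calculate the amplitude that separates these failures in the Murali-Lakshmanan-Chua circuit. At this amplitude the trajectory follows an unstable state for a short part of each cycle, and the sign of a very small input decides where it falls. This gives gates and a memory element whose sensitivity grows exponentially with the time allowed for a bit.

## I. INTRODUCTION

Nonlinear dynamics based computing began with the thresholded chaotic elements of Sinha and Ditto [1]. Murali et al. later obtained gates from a noisy bistable system [2]. Gupta et al. replaced the noise by periodic forcing [3], and Kohar and Sinha obtained a latch from one bistable element [4].

Venkatesh, Venkatesan and Lakshmanan [5] used the Murali-Lakshmanan-Chua (MLC) circuit [6] with two incommensurate sources. By evaluating its piecewise solution on a parameter grid, they found a region of signal propagation above a threshold amplitude. They illustrated propagation at $\delta=0.006$ and built AND/NAND and OR/NOR gates at $\delta=0.05$. Two coupled circuits gave an R-S flip-flop. Later work obtained gates and a latch in a quasiperiodically driven Duffing oscillator [7]. It also obtained XOR, three-input gates and a latch in a single MLC cell, with inputs $\pm0.2$ and bias $\pm0.01$ [8], and similar operations in Chua's circuit [9]. These studies test particular input streams by simulation or experiment. They give no formula for the threshold and do not determine how low it can be made.

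We answer both questions for the circuit of Ref. [5], changing only its drive. The mechanism has several precedents. Amplification near a bifurcation is classical [10], and Durham and Moehlis proposed sensors based on canards, trajectories that follow an unstable branch [11]. Canards in piecewise-linear systems are studied in Ref. [12]. Critical amplitudes for slow passage near a smooth fold appear in Refs. [13,14], and Budd and Kuske analysed a sinusoidally forced scalar equation with a non-smooth fold [15]. Slow resolution near an unstable state is familiar from digital metastability [16]. Our contribution is a closed-form switching law with exponentially small error for the underdamped circuit under one or two tones, and the guarantees for computing that follow from it.

Section II introduces the critical amplitude. Section III determines the region of signal propagation, and Secs. IV and V treat the gates and the flip-flop. The switching law is proved in Appendix A and the explicit operating point in Appendix B. No simulation or experiment is used.

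## II. CIRCUIT EQUATIONS AND THE CRITICAL DRIVE AMPLITUDE

The normalized equations are

$$\dot x=y-h(x),\qquad \dot y=-\sigma y-\beta x+f(t),\tag{1}$$

$$f=\varphi+I+\xi,\qquad \varphi(t)=\sum_{j=1}^2F_j\sin(\omega_jt+\theta_j).$$

Here $I$ is the input and $\xi$ is a bounded measurable noise. The diode has $h(x)=ax$ for $|x|\le1$ and $h(x)=bx\pm(a-b)$ for $\pm x>1$. As in Ref. [5], $a=-1.02$, $b=-0.55$, $\beta=1$ and $\sigma=\beta(1+\nu)=1.015$. Put

$$\kappa=-(\beta+\sigma a)=0.0353,\qquad k=\beta+\sigma b=0.44175,$$

$$\gamma=\tfrac12(\sigma+b)=0.2325,\qquad d=b-a=0.47.$$

Write $w=x-1$, $G=\kappa+f$, $D=d/dt$ and $P(s)=s^2+2\gamma s+k$. In the right and middle zones Eq. (1) becomes

$$P(D)w=G\qquad(w\ge0),\tag{2}$$

$$(D-\lambda)(D+\mu)w=G\qquad(-2\le w\le0),\tag{3}$$

where $\lambda\mu=\kappa$ and $\lambda-\mu=-(\sigma+a)$. Thus $\lambda\approx0.19040$ and $\mu\approx0.18540$. The outer zones are foci with frequency $\Omega=(k-\gamma^2)^{1/2}\approx0.62265$. The left zone follows from the symmetry $(x,y,f)\to(-x,-y,-f)$.

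For constant $I$, let $G_I=\kappa+I+\varphi$, and let $w_I$ be the quasiperiodic solution of $P(D)w_I=G_I$. Switching will be decided by its average over the near future,

$$W(t)=\lambda\int_0^\infty e^{-\lambda\tau}w_I(t+\tau)\,d\tau=\frac{\kappa+I+\Phi(t)}{k}.\tag{4}$$

The filtered drive in this formula is

$$\Phi(t)=\sum_jA_j\sin(\omega_jt+\theta_j+\chi_j),\qquad A_je^{i\chi_j}=\frac{k\lambda F_j}{(\lambda-i\omega_j)P(i\omega_j)}.$$

Its amplitudes are $A_j=\kappa F_j/F_c(\omega_j)$, where

$$F_c(\omega)=\kappa\sqrt{1+\frac{\omega^2}{\lambda^2}}\;\sqrt{\Big(1-\frac{\omega^2}{k}\Big)^2+\frac{4\gamma^2\omega^2}{k^2}}.\tag{5}$$

We call $F_c$ the critical amplitude, and measure the distance from criticality by

$$\Delta=\kappa-A_1-A_2=\kappa\left(1-\frac{F_1}{F_c(\omega_1)}-\frac{F_2}{F_c(\omega_2)}\right).\tag{6}$$

## III. PROPAGATION OF SQUARE WAVE SIGNALS

### A. The switching law

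Fix $r\ge1$ and a small $\delta_0>0$. A *window* is a maximal interval on which $|\varphi|\ge\kappa-40\delta_0$. It has sign $s=+1$ if $\varphi<0$ there and $s=-1$ if $\varphi>0$, so that $s$ labels the well under threat. We assume that $I$ is constant on each window and that

$$\varepsilon\le\omega_j\le r\varepsilon,\quad F_j\ge0,\quad F_1+F_2\le\kappa+\delta_0,\quad |I|\le\delta_0,\quad|\xi|\le\eta/10.\tag{7}$$

For a function $e(t)$ let $N[e]=\big(\Omega^2e^2+(\dot e+\gamma e)^2\big)^{1/2}$. Differentiation gives

$$\dot N\le-\gamma N+|P(D)e|.\tag{8}$$

The state is *settled at* $+1$ if $N[w-w_0]\le10\delta_0$, where $w_0$ is the response $w_I$ for $I=0$. Being settled at $-1$ is defined by symmetry. For small $\delta_0$ and $\varepsilon$, a state settled at $s$ has $sx>1/2$ and $sy<0$. Hence $x$ displays the bit and $y$ its complement. Each stable equilibrium of the undriven circuit is settled at the zeros of $\varphi$, so the circuit can be started from rest.

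**Theorem 1.** *For every sufficiently small $\delta_0$ there are $c,\varepsilon_0>0$ with the following property. Assume (7), with $\varepsilon<\varepsilon_0$ and $e^{-c/\varepsilon}\le\eta\le\varepsilon^3$. A state settled at $s$ remains so until it meets a window $J$ of sign $s$. Put $\Phi_J=\max_J|\Phi|$.*

*(i) If $\Phi_J\le\kappa+sI-\eta$, the state is settled at $s$ at the end of $J$, and $sx>1/2$, $sy<0$ throughout $J$.*

*(ii) If $\Phi_J\ge\kappa+sI+\eta$, the state is settled at $-s$ at the end of $J$.*

The proof is in Appendix A. The next two theorems keep these hypotheses and start from a settled state outside the windows.

### B. One tone

**Theorem 2.** *Let $\varphi=F\sin\omega t$ with $\omega=\varepsilon$ and $|F-\kappa|\le\delta_0$. Let $I$ be constant on each period $[2\pi n/\omega,\,2\pi(n+1)/\omega)$. In each period the following hold.*

*(a) If $|I|\ge|\Delta|+\eta$, the state at the end is settled at $\operatorname{sign}I$.*

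*(b) If $|I|\le\Delta-\eta$, the state at the end is settled in the same well as at the start.*

*(c) If $|I|\le-\Delta-\eta$, the output takes both values.*

*In (b), and in (a) when the output was already correct, $x$ and $y$ keep their signs throughout.*

*Proof.* A period contains one window of each sign, and $\Phi_J=\kappa-\Delta$ in both. By Theorem 1, a state at $s$ survives its window if $sI\ge-\Delta+\eta$ and switches if $sI\le-\Delta-\eta$. In (a) the correct state survives and the wrong one switches. In (b) both survive, and in (c) both switch. ∎

Up to the error $\eta$, the region of signal propagation for inputs $\pm\delta$ is therefore the wedge

$$\delta>|\Delta|.\tag{9}$$

Its tip reaches $\delta=0$ at $F=F_c(\omega)$. The constants can be made explicit.

**Proposition 1.** *The conclusions of Theorem 2 hold for $\omega=10^{-2}$, $\eta=10^{-6}$, $|\Delta|\le10^{-5}$, $|I|\le10^{-3}$ and $|\xi|\le10^{-7}$. Here "settled at $s$" means that $|sx-1-\kappa/k|\le0.01$ and $|\dot x|\le0.01$ at a zero of $\varphi$.*

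This is proved in Appendix B. Equation (5) gives $F_c(0.01)\approx0.0353426$. The static threshold $\kappa$ differs from this by more than $40\eta$, so a quasistatic estimate would miss the operating point.

### C. Two incommensurate tones

The same wedge governs quasiperiodic driving. Recall that $r$ is badly approximable if $|r-m/n|\ge c_r/n^2$ for all fractions $m/n$ and some $c_r>0$. The frequency ratio $1+\sqrt5$ of Ref. [5] is an example.

**Theorem 3.** *Let $\omega_2=\varepsilon$ and $\omega_1=r\varepsilon$, with $r$ badly approximable. Let $F_1,F_2\ge\kappa/4$, $|F_1+F_2-\kappa|\le\delta_0$ and $I=\pm\delta$. Suppose that $m=\big|\delta-|\Delta|\big|\ge2\eta$, and take the phases $\theta_j$ independent and uniform. There is a constant $C$ such that, with $T_m=C/(\varepsilon\sqrt m)$, the following hold on $[0,T]$ outside a set of phases of probability at most $C(1+\varepsilon T)\sqrt\eta$. This set does not depend on the input stream or the noise.*

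*(a) If $\delta>|\Delta|$, the output equals $\operatorname{sign}I$ whenever $I$ has been constant for a time $T_m$.*

*(b) If $\delta<\Delta$, the output never changes.*

*(c) If $\delta<-\Delta$, the output takes both values in every interval of length $T_m$.*

*Moreover, if $\Delta=0$, the probability that the output changes at all during $[0,T]$ is at most $C(1+\varepsilon T)\sqrt\delta$.*

*Proof.* We first count the windows with $|\Phi_J-\ell|\le\tau$, where $0<\tau\le2\delta_0$ and $\ell-\tau\ge\kappa-2\delta_0$. Since $\Phi=\varphi+O(\varepsilon)$, the maximum of $|\Phi|$ in such a window is interior. Since $\ddot\Phi=O(\varepsilon^2)$, the window contains an interval of length at least $\sqrt\tau/(C\varepsilon)$ on which $\big||\Phi|-\ell\big|\le2\tau$.

At a fixed time this last event has probability $O(\tau)$. Indeed, let $\alpha_j$ be the deviations of the two phases from a common extremum. Then

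$$A_1+A_2-|\Phi|=X_1^2+X_2^2,\qquad X_j=\sqrt{2A_j}\,\sin(\alpha_j/2).$$

The event is an annulus or disc of area $O(\tau)$ near the origin, where $(X_1,X_2)$ has bounded density. Windows have length $O(1/\varepsilon)$ by Eq. (A3). Integrating over time, the expected number of such windows meeting $[0,T]$ is at most $C(1+\varepsilon T)\sqrt\tau$.

Take $\ell=\kappa\pm\delta$ and $\tau=\eta$, and discard the phases for which such a window occurs. Theorem 1 then decides every window.

Next, $n$ consecutive multiples of $r$ are $C/n$-dense modulo 1. To see this, take a reduced Dirichlet approximation $p/q$ with $q\le n$ and $|r-p/q|\le1/(qn)$. Bad approximability gives $q\ge c_rn$, and the first $q$ multiples lie within $1/n$ of the points $j/q$. Choosing $n$ of order $m^{-1/2}$ shows that every interval of length $T_m$ contains whole windows of both signs with $\Phi_J\ge\kappa-\Delta-m/2$.

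In (a) such a window corrects a wrong state, and a correct state survives all windows because $\Phi_J\le\kappa-\Delta$. In (c) such windows switch either state. In (b) every window satisfies condition (i). Finally, when $\Delta=0$ a change of output requires $\Phi_J\ge\kappa-2\delta$, and the count applies with $\ell=\kappa$ and $\tau=2\delta$. ∎

Thus the quasiperiodic threshold is also exponentially small on the line $F_1/F_c(\omega_1)+F_2/F_c(\omega_2)=1$. On that line, however, the delay is typically of order $\delta^{-1/2}$ drive periods, because the two tones must peak together. One tone needs a single period, so we use it for computing.

## IV. IMPLEMENTATION OF LOGIC GATES

Given a small $\delta$, choose $\varphi=F\sin\omega t$ with

$$\omega=\frac{c}{\ln(2/\delta)},\qquad F=F_c(\omega)\Big(1-\frac{\delta}{2\kappa}\Big),\tag{10}$$

where $c$ is the constant of Theorem 1 for $r=1$. Theorem 2 then applies with $\eta=\Delta=\delta/2$.

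A threshold gate on bits $z_1,\dots,z_n$ has output 1 exactly when $\sum_ip_iz_i\ge p_0$, where the $p_i$ are integers. Its total weight is $p=\sum_{i\ge1}|p_i|$. Encode $z_i=0$ by the level $-\delta(2p_0-1)/n$, and $z_i=1$ by a level $2p_i\delta$ higher. The sources add to

$$I=\delta\Big(2\sum_ip_iz_i-2p_0+1\Big).\tag{11}$$

For two inputs of unit weight, these are the asymmetric levels of Ref. [5]: $(-3\delta/2,\ \delta/2)$ for AND and $(-\delta/2,\ 3\delta/2)$ for OR.

**Theorem 4.** *For every sufficiently small $\delta$, the circuit with drive (10) computes each nonconstant threshold gate with $2p\delta\le\delta_0$ in $x$, and its complement in $y$. It performs one evaluation per period*

$$T=\frac{2\pi}{c}\ln\frac2\delta,$$

*without error, for every input stream and every noise with $|\xi|\le\delta/20$.*

*Conversely, take any drive and any initial state. If the inputs $+\delta$ and $-\delta$ lead after time $T$ to $x\ge1/2$ and $x\le-1/2$ respectively, then*

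$$T\ge\frac1{1.02}\ln\frac{0.51}{\delta}.$$

*Proof.* The input (11) is an odd multiple of $\delta$, positive exactly when the gate has value 1. For a nonconstant gate it satisfies $|I|\le2p\delta$. Since $\delta=|\Delta|+\eta$, Theorem 2(a) applies in every period.

For the converse, let $E$ be the Euclidean distance between the two trajectories. With $\beta=1$ the cross terms in Eq. (1) cancel, so $\dot E\le1.02E+2\delta$ and $E(0)=0$. Hence $1\le E(T)\le(2\delta/1.02)e^{1.02T}$. ∎

The gate is selected by the input levels alone and may be changed in every period. Taking $\delta=\delta_0/(2n)$ gives AND, OR or majority of $n$ inputs in time $O(\ln n)$.

Proposition 1 gives a concrete instance. With $\omega=0.01$, $\Delta=10^{-6}$ and $\delta=2\times10^{-6}$, every threshold gate with $p\le250$ is error free under noise up to $10^{-7}$. In the units of Ref. [5], the drive is about 35.34 mV at 119 Hz and $\delta$ is 2 μV. This is $25\,000$ times smaller than the amplitude used there for gates, and $5000$ times smaller than the bias in Ref. [8].

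## V. IMPLEMENTATION OF R-S FLIP-FLOP

The same drive makes one circuit a memory element. We use the difference encoding of Refs. [4,7],

$$I=\delta(S-R),\qquad S,R\in\{0,1\},$$

and read $Q$ from the sign of $x$ and $\bar Q$ from the sign of $y$.

**Theorem 5.** *With the drive and noise bound of Theorem 4, the state at the end of each period obeys the table below, for every input stream. The same holds at the explicit operating point of Sec. IV.*

| $S$ | $R$ | $Q$ |
|---|---|---|
| 1 | 0 | 1 |
| 0 | 1 | 0 |
| 0 | 0 | unchanged |
| 1 | 1 | unchanged |

*Proof.* In the first two rows $|I|=|\Delta|+\eta$, and Theorem 2(a) applies. In the last two, $|I|=0=\Delta-\eta$, and Theorem 2(b) applies. Proposition 1 covers the explicit point. ∎

A stored bit is held indefinitely, with no transient change of sign in either output, and no input pair is forbidden.

## VI. CONCLUSIONS

For slow drives and weak inputs, the region of signal propagation of the MLC circuit is the wedge $\delta>|\Delta|$, with $\Delta$ given by Eqs. (5) and (6). Its boundary is located with exponentially small error. Near the tip, one circuit serves as a threshold gate or a flip-flop for arbitrarily weak inputs, with a bit duration of optimal order.

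The results concern the ideal model (1) with bounded noise and clocked inputs. They do not cover the fast operating point of Ref. [5] or the XOR readout of Ref. [8]. The sensitivity also has a price: by Theorem 2, the drive amplitude must be set with an accuracy comparable to $\delta$.

## APPENDIX A: PROOF OF THE SWITCHING LAW

### 1. A trajectory entering an outer zone does not rebound

The impulse and step responses of Eq. (2) are $K(t)=e^{-\gamma t}\sin(\Omega t)/\Omega$ and $H(t)=\int_0^tK$. Let $q=e^{-\pi\gamma/\Omega}\approx0.3094$. The first maximum of $K$ is $0.9564$ to four decimals, and each later extremum is $-q$ times the preceding one. The extrema of $H$ are $(1-(-q)^n)/k$, at $t=n\pi/\Omega$. Therefore

$$K>-0.296,\qquad 0\le H<2.97,\qquad H>2.04\ \text{ for }t\ge\pi/\Omega,$$

$$\int_0^\infty|K|<4.3,\qquad\int_0^\infty|\dot K|<2.8.\tag{A1}$$

**Lemma.** *Let $P(D)w=\Gamma+\zeta$ on $[0,\tau]$, where $\Gamma$ is smooth and nondecreasing, $\Gamma(0)=g>0$ and $|\zeta|\le0.07g$. If $w(0)=0$ and $0\le\dot w(0)\le1.07g/\mu$, then $w>0$ on $(0,\tau]$.*

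*Proof.* With $*$ denoting convolution on $[0,t]$,

$$w=\dot w(0)K+gH+H*\dot\Gamma+K*\zeta.\tag{A2}$$

For $0<t\le\pi/\Omega$ we have $K\ge0$, so $w\ge0.93gH>0$. For later times, (A1) and $1/\mu<5.4$ give

$$w/g\ge2.04-1.07\times5.4\times0.296-0.07\times4.3>0.\qquad∎$$

### 2. Approach to the breakpoint

By symmetry take $s=+1$. Constants in $O(\cdot)$ depend only on $r$. We choose $\delta_0$ first and $\varepsilon_0$ afterwards.

Since $|I+\xi|\le2\delta_0$ and $2/\gamma<10$, Eq. (8) shows that solutions of (2) preserve $N[w-w_0]\le10\delta_0$. This bound implies $|w-w_0|<17\delta_0$. Also $w_0=(\kappa+\varphi)/k+O(\varepsilon)$. Such solutions are therefore positive whenever $\kappa+\varphi\ge10\delta_0$. This proves the first assertion of Theorem 1.

Let $J=[t_a,t_b]$ be a window of sign $+1$, and call the part where $\kappa+\varphi<10\delta_0$ its *core*. On $J$ we have $F_1+F_2+\varphi\le41\delta_0$ and $G=O(\delta_0)$. Consequently

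$$\ddot\varphi\ge\varepsilon^2(\kappa-40\delta_0)-41r^2\varepsilon^2\delta_0\ge\tfrac12\kappa\varepsilon^2,\qquad \ddot w_I=\frac{\ddot\varphi}k+O(\varepsilon^3)\ge\kappa\varepsilon^2.\tag{A3}$$

Since $|\dot\varphi|\le2\kappa r\varepsilon$, the core is at distance at least $L=15\delta_0/(\kappa r\varepsilon)$ from both ends of $J$. Set $c=\lambda L\varepsilon/2$, so that $\eta\ge e^{-\lambda L/2}$.

Let $\tilde w$ solve the linear equation (2) for all $t\ge t_a$, with the circuit's data at $t_a$ and with $I$ frozen at its value in $J$. The circuit follows $\tilde w$ until $\tilde w$ becomes negative, which within $J$ can happen only in the core.

The difference $e=\tilde w-w_I$ is the response to $\xi$ plus a free oscillation. For $t\ge t_a+L$ the latter is $O(e^{-\gamma L})=O(\eta^2)$, because $\gamma>\lambda$. From (A1) and $P(D)e=\xi$ we get, almost everywhere,

$$|e|,\ |\dot e|,\ |\ddot e|\le\eta/2\qquad(t\ge t_a+L).\tag{A4}$$

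Suppose that $\tilde w\ge0$ on $J$. Then the state stays settled and the conclusion of (i) holds. We show in part 5 that this cannot happen under hypothesis (ii).

Otherwise, by (A3) and (A4), $\tilde w$ is strictly convex on $[t_a+L,t_b]$. Within $J$ it is negative on exactly one interval $(t_1,t_2)$, contained in the core. Differentiating $G_I=P(D)w_I$ gives, on $[t_a+L,t_b]$,

$$\dot G_I-k\dot{\tilde w}=\dddot w_I+2\gamma\ddot w_I-k\dot e>0.\tag{A5}$$

Hence $G_I(t_2)>G_I(t_1)$, and $G_I$ increases on $[t_2,t_b]$. On that interval $\tilde w,\dot{\tilde w}\ge0$, so $G_I\ge\ddot w_I-\eta/2$. Since $G_I$ is convex on $J$, we conclude that

$$\max_{[t_1,t]}G_I=G_I(t)\ge\tfrac12\kappa\varepsilon^2\qquad(t_2\le t\le t_b).\tag{A6}$$

### 3. Motion in the middle zone

Let $t_3$ be the first time after $t_1$ at which $w=0$ or $w=-2$, or $t_b$ if there is no earlier such time. On $[t_1,t_3]$ put $u=\dot w+\mu w$ and $v=\dot w-\lambda w$. Equation (3) gives

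$$\dot u=\lambda u+G,\qquad\dot v=-\mu v+G.$$

For the linear continuation put $\tilde u=\dot{\tilde w}+(\mu+d)\tilde w$. Using $\mu+d-2\gamma=\lambda$, we find

$$\dot{\tilde u}=\lambda\tilde u+G-\rho\tilde w,\qquad\rho=k+\lambda(\mu+d)\approx0.5665.$$

Define $Z(t)=\int_0^\infty e^{-\lambda\tau}G(t+\tau)\,d\tau$, again with $I$ frozen, and set $U=u+Z$ and $\tilde U=\tilde u+Z$. Then $\dot U=\lambda U$ and $\dot{\tilde U}=\lambda\tilde U-\rho\tilde w$, and the two agree at $t_1$. Since $\tilde U$ is bounded,

$$U(t)=\tilde U(t_1)e^{\lambda(t-t_1)},\qquad\tilde U(t)=\rho\int_0^\infty e^{-\lambda\tau}\tilde w(t+\tau)\,d\tau.\tag{A7}$$

By (4) and (A4), $|\tilde U-\rho W/\lambda|\le\rho\eta/(2\lambda)$ in the core. As $(\rho/\lambda)(1/k-1/2)>5$, it follows there that

$$\pm W\ge\eta/k\quad\Longrightarrow\quad\pm\tilde U\ge5\eta.\tag{A8}$$

The circuit cannot return to $w=0$ at or before $t_2$. Indeed, on $(t_1,\min(t_2,t_3))$ we have $\tilde w<0$ and

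$$(D-\lambda)(u-\tilde u)=\rho\tilde w,\qquad(D+\mu)(w-\tilde w)=u-\tilde u+d\tilde w.$$

Both differences vanish at $t_1$. The first equation gives $u\le\tilde u$, and the second then gives $w<\tilde w$, including at the right endpoint.

Finally, $Z=G_I/\lambda+O(\varepsilon)=O(\delta_0)$. The equation for $v$, with $v(t_1)=O(\varepsilon)$, gives $v=O(\delta_0)$. Thus

$$(\lambda+\mu)w=U-Z-v=U+O(\delta_0)\qquad\text{on }[t_1,t_3].\tag{A9}$$

### 4. Case (i): the state is kept

Here $W\ge\eta/k$ on $J$, so $U(t_1)\ge5\eta$. By (A9), $w\ge-O(\delta_0)$ on $[t_1,t_3]$. By (A7), $U$ would exceed 1 within time $L/2$, which (A9) forbids while $w\le0$. Hence $w(t_3)=0$, with $t_2<t_3\le t_b-L/2$.

Put $g=G_I(t_3)$. Since $v(t_1)<0$, the equation for $v$ and (A6) give

$$0\le\dot w(t_3)=v(t_3)\le(g+\eta/10)/\mu.$$

As $\eta\le\varepsilon^3$ and $g\ge\kappa\varepsilon^2/2$, the Lemma applies with $\Gamma=G_I$ and $\zeta=\xi$. The circuit stays in the right zone until $t_b$. By (8),

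$$N[w-w_0](t_b)\le O(e^{-\gamma L/2})+2\delta_0/\gamma\le10\delta_0.$$

Throughout $J$, both $w$ and $\dot w$ are $O(\delta_0)$. Therefore $x>1/2$ and $y=\dot x+h(x)<0$.

### 5. Case (ii): the state is switched

Now $W$ has a minimum $W(t_*)\le-\eta/k$ at a point $t_*$ of the core. Since $\dot W=\lambda(W-w_I)$, we have $w_I(t_*)=W(t_*)$. By (A4), $\tilde w(t_*)<0$. Thus $\tilde w$ does become negative, and $t_1<t_*<t_2$.

On $[t_1,t_2]$ we have $\dot{\tilde U}\ge\lambda\tilde U$. Equations (A7) and (A8) then yield

$$U(t)\le-5\eta\,e^{\lambda(t-t_*)}\qquad\text{on }[t_1,t_3].\tag{A10}$$

Integration by parts, with (A3) and (A6), shows that on $[t_2,t_b]$

$$Z=\frac{G_I}\lambda+\frac{\dot G_I}{\lambda^2}+\frac{\ddot G_I}{\lambda^3}+O(\varepsilon^3)>0.\tag{A11}$$

A return to $w=0$ would occur after $t_2$ and would require $u=\dot w\ge0$. This is impossible, because $u=U-Z<0$ there.

Since $2(\lambda+\mu)<0.76$, Eqs. (A9) and (A10) force $w(t_3)=-2$ at a time $t_3\le t_*+L/2\le t_b-L/2$. In the left zone, $\bar w=-x-1$ satisfies

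$$P(D)\bar w=2\kappa-G=2\kappa+O(\delta_0),\qquad\dot{\bar w}(t_3)=2\lambda-v=2\kappa/\mu+O(\delta_0).$$

The Lemma with $\Gamma\equiv2\kappa$ keeps the circuit in that zone until $t_b$. Equation (8) shows, as before, that it is then settled at $-1$. ∎

## APPENDIX B: THE EXPLICIT OPERATING POINT

We prove Proposition 1 by repeating Appendix A with half periods in place of windows. By symmetry, start settled at $+1$. Here $0.03533<F<0.03536$.

**Approach.** At the zeros of $\varphi$ we have $|w_I-\kappa/k|<0.0032$ and $|\dot w_I|<0.0009$. The free part of $e=\tilde w-w_I$ and its first two derivatives are therefore below $0.03e^{-\gamma\tau}$ after a time $\tau$. In a half period with $\varphi\ge0$ we have $w_I>0.07$, so the state stays in the right zone and ends settled.

For the other half period take $J=[-50\pi,50\pi]$ and $\varphi=-F\cos\omega t$. Then

$$w_I=\frac{\kappa+I}k-B\cos(\omega t-\vartheta),\qquad0.0799<B<0.0801,\qquad0.0105<\vartheta<0.0106.$$

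During the first 20 time units $w_I>0.05$. After that the free part is below $3\times10^{-4}$, while $w_I>8\times10^{-4}$ for $|t|\ge30$. So $\tilde w$ can be negative only for $|t|<30$, and (A4) holds for $t\ge-30$.

For $|t|\le30$ we have $\ddot w_I>7.6\times10^{-6}$ and $|\dddot w_I|<10^{-7}$. Strict convexity of $\tilde w$ and (A5) follow on this interval. In particular $\dot G_I(t_2)>0$, so $t_2>0$ and $G_I$ increases on $[t_2,50\pi]$. Equation (A6) holds with the lower bound $7\times10^{-6}$.

**Middle zone.** The inequality $\dot{\tilde w}(t_1)<0$ gives $t_1<2$, and the minimum of $W$ is at $t_*=(\vartheta-\arctan(\omega/\lambda))/\omega\approx-4.2$. In both cases (i) and (ii), therefore,

$$|U(t)|\ge5\times10^{-6}e^{\lambda(t-2)}\qquad(2\le t\le t_3).$$

The right side exceeds 1 at $t=67$. On $[t_1,\min(t_3,67)]$ we have

$$|G|<0.0087,\qquad|v|<0.047,\qquad|Z|\le\frac{0.0087}\lambda+\frac{F\omega}{\lambda^2}<0.056.$$

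The error in (A9) is thus below $0.11$, and $t_3<67$. On $[t_2,67]$ the third term of (A11) exceeds $3\times10^{-4}$ and the remainder is below $3\times10^{-5}$, so $Z>0$.

**Case (i).** Up to $t_3$ we have $w>-0.3$, so $x>0.7$ and $y=v+\lambda w+ax<0$. The Lemma applies at $t_3$ because $g\ge7\times10^{-6}$ and $|\xi|\le10^{-7}$. Afterwards $x\ge1$ and $N[w-w_I]<0.1$, so $y$ stays negative.

**Case (ii).** Put $Y=G_I-\mu v$, so that $\dot Y=-\mu Y+\dot G_I-\mu\xi$. At $t_1$, the identity $G_I=P(D)w_I$ and (A4) give $G_I<10^{-5}$, and $|v|<0.0009$. Thus $Y(t_1)<2\times10^{-4}$. Since $|\dot G_I|\le F\omega<3.6\times10^{-4}$, we get $Y<0.002$ up to $t_3$. Consequently

$$0\le\dot{\bar w}(t_3)\le(g+0.002)/\mu,\qquad g=2\kappa-G_I(t_3)>0.061.$$

Let $\tau=t-t_3$. For $0<\tau\le\pi/\Omega$, the positivity of $K$ and of $2\kappa-G$ gives $\bar w>0$. For $\pi/\Omega\le\tau\le15$, Eqs. (A1) and (A2) give

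$$\bar w\ge2.04g-0.296\times5.4\,(g+0.002)-2.97\times3.6\times10^{-4}\tau-5\times10^{-7}>0.$$

The periodic response in the left zone exceeds $0.07$ on $J$, and the deviation from it has $N<0.5$ at $t_3$. By (8), the deviation is below $0.03$ for $\tau\ge15$. Hence $\bar w$ stays positive.

In both cases more than 90 time units remain after $t_3$, so (8) shows that the state is settled at $t=50\pi$. The proof of Theorem 2 now applies unchanged. ∎
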